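\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sub}{\mathcal{S}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{open}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{On the critical dimension for the monotonicity of the heat content and of the thresholding energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The thresholding energies of Esedo\=glu and Otto approximate the interfacial energy of a partition by means of the heat kernel. For two phases they reduce to the rescaled heat content of a set. Their compactness and Gamma-convergence theory rests on the fact that they are approximately monotone in the time parameter.

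We determine when the monotonicity is exact. In dimension $d\leq 6$ it holds for all partitions and all surface tensions that satisfy the triangle inequality. In particular, the heat content approximation increases to the perimeter. In every dimension $d\geq 7$ it fails, even for conditionally negative semidefinite surface tensions.

The proof turns the question into a perfect packing problem for an explicit signed density on the half-line, which we solve with the theory of joint mixability.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):}
49Q20, 26B30, 35K08, 39B62, 60E15.
\end{abstract}

\section{Introduction}

In~\cite{EO}, S.~Esedo\=glu and F.~Otto interpreted the thresholding scheme of Merriman, Bence and Osher~\cite{MBO} as a minimizing movement for the energies
\begin{equation}
\frac{1}{\sqrt{h}}\sum_{i,j=1}^{N}\sigma_{ij}\int_{\tor^{d}}\chi_{i}\,(G_{h}*\chi_{j})\,dx.
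\label{defn:EO}
\end{equation}
Here $\chi_{1},\ldots,\chi_{N}$ are the characteristic functions of a partition of the torus $\tor^{d}=\re^{d}/\z^{d}$, the parameter $h>0$ is the time step, and $G_{h}(z)=(2\pi h)^{-d/2}e^{-|z|^{2}/(2h)}$. The numbers $\sigma_{ij}$ are the surface tensions between the phases.

\begin{defn}[Admissible surface tensions]
A matrix $(\sigma_{ij})$ is \emph{admissible} if it is a metric on $\{1,\ldots,N\}$. It is \emph{conditionally negative semidefinite} if $\sum_{i,j}\sigma_{ij}t_{i}t_{j}\leq 0$ whenever $\sum_{i}t_{i}=0$.
\end{defn}

The triangle inequality is what makes the limiting interfacial energy lower semicontinuous. The second property guarantees that the scheme dissipates~(\ref{defn:EO}).

We work in a more general setting. Let $\Omega$ be either $\tor^{d}$ or $\re^{d}$, let $(X,\sigma)$ be a separable metric space, and let $u:\Omega\to X$ be a Borel map. We set
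\begin{equation}
E_{h}(u):=\frac{1}{\sqrt{h}}\int_{\re^{d}}G_{h}(z)\int_{\Omega}\sigma\bigl(u(x+z),u(x)\bigr)\,dx\,dz\in[0,+\infty].
\label{defn:Eh}
\end{equation}
When $X$ is finite and $\Omega=\tor^{d}$, this is (\ref{defn:EO}). When $X=\re$, it is a non-local approximation of the total variation. When $u=\one_{F}$, it is a multiple of $t^{-1/2}Q_{F}(t)$, where $t=h/2$ and
\[
Q_{F}(t):=\int_{\Omega\setminus F}e^{t\Delta}\one_{F}\,dx
\]
is the heat that $F$ has transferred to its complement at time $t$.

\paragraph{\textmd{\textit{Previous literature}}}

Two groups of results concern the dependence of (\ref{defn:Eh}) on $h$.

\begin{itemize}
\item \emph{Convergence.} The connection between $Q_{F}$ and the perimeter was studied by Ledoux~\cite{Ledoux}. Miranda, Pallara, Paronetto and Preunkert~\cite{MPPP} proved that
\begin{equation}
\lim_{t\to 0^{+}}\sqrt{\pi/t}\;Q_{F}(t)=\operatorname{Per}(F)
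\label{eq:MPPP}
\end{equation}
for every $F\subseteq\re^{d}$ of finite measure and finite perimeter. For admissible surface tensions, the energies (\ref{defn:EO}) Gamma-converge to a multiple of the weighted area of the interfaces~\cite{EO}.

\item \emph{Approximate monotonicity.} It is shown in~\cite[Appendix~A]{EO} that the energies (\ref{defn:EO}) with admissible surface tensions satisfy
\begin{equation}
E_{h}\geq E_{n^{2}h}
\qquad\mbox{and}\qquad
E_{h}\geq\left(\frac{\sqrt{h_{0}}}{\sqrt{h}+\sqrt{h_{0}}}\right)^{d+1}E_{h_{0}}
\label{eq:approx}
\end{equation}
for all positive integers $n$ and all $0<h\leq h_{0}$. This is the main tool behind the Gamma-liminf inequality. It is used again in the convergence analysis of the scheme by Laux and Otto~\cite{LO}.
\end{itemize}

The first inequality in (\ref{eq:approx}) compares only those times whose ratio is a perfect square. The second one loses a factor close to $2^{d+1}$ when $h$ is close to $h_{0}$. They leave the following question, which as far as we know has not been decided even for two phases in the plane.

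\begin{open}\label{Q}
Is the function $h\mapsto E_{h}(u)$ nonincreasing, for every partition and every choice of admissible surface tensions?
\end{open}

\paragraph{\textmd{\textit{Our results}}}

We answer Question~\ref{Q} in every dimension. The answer is positive if and only if $d\leq 6$.

\begin{thm}[Monotonicity up to dimension six]\label{thm:yes}
Let $d\leq 6$, let $\Omega$ be $\tor^{d}$ or $\re^{d}$, and let $(X,\sigma)$ be a separable metric space.

Then, for every Borel map $u:\Omega\to X$, the function $h\mapsto E_{h}(u)$ is nonincreasing in $(0,+\infty)$.
\end{thm}

\begin{thm}[Failure from dimension seven on]\label{thm:no}
Let $d\geq 7$.

Then there exist a finite set $X$, admissible and conditionally negative semidefinite surface tensions on $X$, a Borel map $u:\tor^{d}\to X$, and times $h_{1}<h_{2}$ such that $E_{h_{1}}(u)<E_{h_{2}}(u)$.
\end{thm}

Theorem~\ref{thm:yes} requires neither regularity of $u$ nor smallness of $h$. For sets it reads as follows.

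\begin{cor}[Heat content]\label{cor:heat}
Let $d\leq 6$, and let $F\subseteq\re^{d}$ have finite measure.

Then $t\mapsto t^{-1/2}Q_{F}(t)$ is nonincreasing, so that the convergence in (\ref{eq:MPPP}) is monotone. Moreover, for every $t>0$ the function $v:=e^{t\Delta}\one_{F}$ satisfies
\begin{equation}
4t\int_{\re^{d}}|\nabla v|^{2}\,dx\leq\int_{\re^{d}}v(1-v)\,dx,
\label{eq:reverse}
\end{equation}
and the constant $4$ is optimal.
\end{cor}

The example in Theorem~\ref{thm:no} has many phases. We do not decide whether Corollary~\ref{cor:heat} remains true when $d\geq 7$.

\paragraph{\textmd{\textit{Overview of the technique}}}

The argument has four parts.

\begin{itemize}
\item \emph{Reduction to the half-line.} As observed in~\cite{EO}, the inner integral in (\ref{defn:Eh}) is subadditive in $z$. This reduces Theorem~\ref{thm:yes} to the inequality $\int p\,k\geq 0$ for subadditive functions $p$ of one variable, where $k(r)=(7-r^{2})r^{5}e^{-r^{2}/2}$.

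\item \emph{Perfect packing.} We regard the positive part of $k$ as a distribution of short segments, and the negative part as a distribution of long segments. The two families have the same total length. The inequality follows if the long segments can be assembled from the short ones with nothing left over. This duality is classical in bin packing (see~\cite{Lueker,CL}).

\item \emph{Counting.} Each long segment needs at least two short ones. In dimension six there are about $2.03$ short segments for each long one. In dimension seven there are fewer than two, and this produces the counterexample.

\item \emph{Layers.} In dimension six we first double some short segments and halve some long ones. We then cut what remains of the positive part into horizontal layers. The lowest layers are used for the longest segments, and all other layers are assembled in pairs.
\end{itemize}

\paragraph{\textmd{\textit{Structure of the paper}}}

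Section~\ref{sec:prelim} contains the reduction to one variable and the theorem on joint mixability that we need. Two packing inequalities are derived from that theorem in Section~\ref{sec:packing}, and they are applied to the density $k$ in Section~\ref{sec:six}. The results stated above are proved in Section~\ref{sec:proofs}. Section~\ref{sec:final} discusses extensions.

\section{Preliminary results}\label{sec:prelim}

\begin{defn}[Subadditive profiles]
We denote by $\sub$ the set of Borel functions $p:(0,+\infty)\to[0,+\infty)$ such that $p(r)/(1+r)$ is bounded and
\[
p(r+s)\leq p(r)+p(s)\qquad\forall r,s>0.
\]
If $Z_{d}$ is a standard Gaussian vector in $\re^{d}$, we set
\[
\Phi_{d}(p,\ep):=\frac{1}{\ep}\,\ex\,p(\ep|Z_{d}|)\qquad\forall\ep>0.
\]
\end{defn}

\subsection{Reduction to the half-line}

\begin{lemma}\label{lemma:reduction}
Let $u:\Omega\to X$ be a Borel map such that $E_{h}(u)$ is finite for some $h>0$.

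Then there exists $p\in\sub$ such that $E_{h}(u)=\Phi_{d}(p,\sqrt{h})$ for every $h>0$.
\end{lemma}

\begin{proof}
Let $q(z)$ be the inner integral in (\ref{defn:Eh}). The function $q$ is Borel and even. The triangle inequality and the translation invariance of the Lebesgue measure give $q(z+z')\leq q(z)+q(z')$.

By assumption $q$ is finite almost everywhere, so some symmetric set $\{q\leq C\}$ has positive measure. By Steinhaus' theorem, $q\leq 2C$ in a ball centered at the origin. Subadditivity then shows that $q(z)/(1+|z|)$ is bounded. It suffices to define $p(r)$ as the average of $q(r\theta)$ over the unit vectors $\theta$.
\end{proof}

\subsection{Joint mixability}

The following result is due to B.~Wang and R.~Wang~\cite[Theorem~3.2]{WW}.

\begin{thmbibl}[Joint mixability of monotone densities]\label{thm:WW}
Let $n\geq 2$. For $i=1,\ldots,n$, let $f_{i}$ be a probability density with mean $m_{i}$, which is nonincreasing on a bounded interval $[a_{i},b_{i}]$ and vanishes outside it. Assume that
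\begin{equation}
\sum_{i=1}^{n}(m_{i}-a_{i})\geq\max_{1\leq i\leq n}(b_{i}-a_{i}).
\label{hp:WW}
\end{equation}

Then there exist random variables $Y_{1},\ldots,Y_{n}$, with densities $f_{1},\ldots,f_{n}$, such that $Y_{1}+\ldots+Y_{n}=m_{1}+\ldots+m_{n}$ almost surely.
\end{thmbibl}

The condition in~\cite{WW} also contains the inequality obtained from (\ref{hp:WW}) by replacing $m_{i}-a_{i}$ with $b_{i}-m_{i}$. For nonincreasing densities this follows from (\ref{hp:WW}), because $m_{i}-a_{i}\leq b_{i}-m_{i}$.

\section{Two packing inequalities}\label{sec:packing}

Here we bound from below the integral of $p\in\sub$ over an interval. The first bound says that lengths uniformly distributed in a wide interval can be assembled into segments of any sufficiently large length. Perfect packings of uniform distributions were studied in~\cite{Lueker,RT} (see also~\cite{CL}). We deduce the case that we need from Theorem~\ref{thm:WW}.

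\begin{lemma}[Packing into a long segment]\label{lemma:long}
Let $0<3\alpha\leq\beta$, and let $s\geq 2\alpha+\beta$.

Then every $p\in\sub$ satisfies
\[
\int_{\alpha}^{\beta}p(r)\,dr\geq\frac{p(s)}{s}\int_{\alpha}^{\beta}r\,dr.
\]
\end{lemma}

\begin{proof}
Let $f\geq 0$, and suppose that there are $n$ random variables, each with density proportional to $f$, whose sum is $s$. Each of them has mean $s/n$, so subadditivity yields
\begin{equation}
\int p(r)f(r)\,dr\geq\frac{p(s)}{s}\int rf(r)\,dr.
\label{eq:good}
\end{equation}
We write $\one_{[\alpha,\beta]}$ as a sum of at most two functions of this kind.

Set $c:=(\alpha+\beta)/2$ and $j:=\lfloor s/c\rfloor\geq 2$, so that $s/(j+1)<c\leq s/j$. The assumption $3\alpha\leq\beta$ is equivalent to each of the inequalities
\[
\tfrac{3}{2}c\leq\beta,\qquad c\leq\beta-\alpha,\qquad\beta\leq\tfrac{3}{2}(\beta-\alpha).
\]
By the first one, the point $x:=2s/j-\beta$ lies in $[\alpha,\beta)$. The uniform density on $[x,\beta]$ has mean $s/j$, and Theorem~\ref{thm:WW} applies to $j$ copies of it. Hence $\one_{[x,\beta]}$ satisfies (\ref{eq:good}), and we are done if $x=\alpha$.

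If $x>\alpha$, consider for $\lambda\in[0,1)$ the function $f_{\lambda}:=\one_{[\alpha,\beta]}-\lambda\one_{[x,\beta]}$, which is nonincreasing on $[\alpha,\beta]$. Its barycenter equals $c$ when $\lambda=0$, and as $\lambda\to 1$ it tends to
\[
\frac{\alpha+x}{2}=\frac{s}{j}-\frac{\beta-\alpha}{2}\leq\frac{s}{j}-\frac{c}{j}<\frac{s}{j+1}.
\]
We can therefore choose $\lambda$ so that the barycenter is $s/(j+1)$. For $j+1$ copies of the corresponding density, (\ref{hp:WW}) becomes $s\geq j\alpha+\beta$. This is our assumption if $j=2$. If $j\geq 3$, it follows from $s\geq jc=j\alpha+j(\beta-\alpha)/2$. Thus $f_{\lambda}$ satisfies (\ref{eq:good}), and so does $\one_{[\alpha,\beta]}=f_{\lambda}+\lambda\one_{[x,\beta]}$.
\end{proof}

The second bound is the dual form of a theorem of Mao, Wang and Wang~\cite{MWW} on sums of two uniform random variables. We include a short derivation.

\begin{lemma}[Packing in pairs]\label{lemma:pairs}
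Let $0<\alpha<\beta$, and let $f$ be a probability density on $[2\alpha,2\beta]$ with mean $\alpha+\beta$. Assume that $f$ is nondecreasing on $(2\alpha,M)$ and nonincreasing on $(M,2\beta)$, for some $M\in(2\alpha,2\beta)$.

Then every $p\in\sub$ satisfies
\[
\frac{2}{\beta-\alpha}\int_{\alpha}^{\beta}p(r)\,dr\geq\int p(r)f(r)\,dr.
\]
\end{lemma}

\begin{proof}
By the layer cake formula on each side of $M$, we can write $f=\int f_{w}\,d\nu(w)$. Here $\nu$ is a probability measure on $[2\alpha,2\beta]\setminus\{M\}$, and $f_{w}$ is the uniform density on the interval with endpoints $M$ and $w$. The mean of $f_{w}$ is an affine function of $w$. Moreover, every probability measure on the line with finite mean is a mixture of probability measures with the same mean, each supported on at most two points.

We may therefore assume that $f$ is a convex combination of $f_{w_{1}}$ and $f_{w_{2}}$. In this case the support of $f$ is an interval $[a,b]\subseteq[2\alpha,2\beta]$, on which $f$ is a step function with at most one jump. In particular, $f$ is monotone on $[a,b]$.

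If $f$ is nonincreasing, we apply Theorem~\ref{thm:WW} to $f$ and two copies of the uniform density on $[-\beta,-\alpha]$. The left-hand side of (\ref{hp:WW}) equals $(\beta-\alpha)+(\alpha+\beta-a)=2\beta-a$, which is at least $\beta-\alpha$ and at least $b-a$. If $f$ is nondecreasing, we apply Theorem~\ref{thm:WW} to $f(-r)$ and two copies of the uniform density on $[\alpha,\beta]$. The left-hand side of (\ref{hp:WW}) is now $b-2\alpha$, which satisfies the same two lower bounds.

In both cases we obtain $Y_{1}$ and $Y_{2}$, uniformly distributed on $[\alpha,\beta]$, whose sum has density $f$. We conclude by taking expectations in $p(Y_{1}+Y_{2})\leq p(Y_{1})+p(Y_{2})$.
\end{proof}

\section{The Gaussian density in dimension six}\label{sec:six}

Throughout this section
\[
k(r):=(7-r^{2})\,r^{5}e^{-r^{2}/2}\qquad\forall r>0,
\]
and integrals without limits are over $(0,+\infty)$. Our goal is the following inequality.

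\begin{prop}\label{prop:main}
Every $p\in\sub$ satisfies $\int p(r)k(r)\,dr\geq 0$.
\end{prop}

The functions $k(r)$ and $rk(r)$ have the elementary primitives
\[
A(r):=\int_{0}^{r}k=8-(8+4r^{2}+r^{4}-r^{6})e^{-r^{2}/2},
\qquad
B(r):=\int_{0}^{r}sk(s)\,ds=r^{7}e^{-r^{2}/2}.
\]
In particular $\int k=8$ and $\int rk=0$. Writing $y=r^{2}$ and $y_{\pm}=7\pm\sqrt{14}$, we have
\begin{equation}
k'(r)=y^{2}(y-y_{-})(y-y_{+})e^{-y/2}.
\label{eq:k'}
\end{equation}
Thus $k$ decreases between $r_{-}:=\sqrt{y_{-}}\approx 1.805$ and $r_{+}:=\sqrt{y_{+}}\approx 3.277$, and increases elsewhere. We also have
\begin{equation}
|k'(r)|\leq 24\qquad\forall r\in(0,\sqrt{7}].
\label{eq:lip}
\end{equation}
Indeed, $k''(r)=r^{3}(140-119y+22y^{2}-y^{3})e^{-y/2}$, and the roots of the cubic lie in $(1.6,1.7)$, $(5.9,6)$ and $(14,+\infty)$. By (\ref{eq:k'}), at the first root $|k'|\leq 1.7^{2}\cdot 15.2\,e^{-0.8}<20$. At the second root $|k'|\leq 13\cdot 5.9^{2}e^{-2.95}<24$, because $y^{2}e^{-y/2}$ decreases for $y>4$. Finally, $k'(0)=0$ and $|k'(\sqrt{7})|=686\,e^{-3.5}<21$.

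Every approximate number below is a value of an explicit elementary function, rounded to the digits shown. We use the following values.
\[
\begin{array}{c|ccccccc}
r & 0.48 & 0.5 & 0.6 & 0.9 & 1.3 & \sqrt{5} & 2.5\\ \hline
k(r) & 0.1537 & 0.1862 & 0.4313 & 2.438 & 8.469 & 9.177 & 3.218
\end{array}
\]
\[
\begin{array}{c|cccccc}
r & 2.6 & 2.62 & 2.66 & \sqrt{20} & 5 & 5.2\\ \hline
k(r) & 0.971 & 0.541 & -0.293 & -1.0558 & -0.2096 & -0.1024
\end{array}
\]
\[
\begin{array}{c|cccccc}
r & 0.5 & 0.6 & 2.6 & \sqrt{7} & \sqrt{20} & 5.2\\ \hline
A(r) & 0.0162 & & 15.769 & 15.791 & 8.3410 & 8.0254\\
B(r) & 0.0069 & 0.0234 & & & 1.6243 & 0.1382
\end{array}
\]

\subsection{Doubling and halving}

Let $\kappa:=k(1.3)$. We introduce the nonnegative functions
\[
D(r):=\tfrac{1}{4}\bigl(k(r/2)-\kappa\bigr)\one_{(2.6,\sqrt{20})}(r),
\qquad
H(r):=\bigl(k(5.2)-k(r)\bigr)\one_{(\sqrt{20},5.2)}(r).
\]
By (\ref{eq:lip}) we have
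\begin{equation}
D(r)\leq 3(r-2.6)\qquad\forall r\geq 2.6.
\label{eq:D}
\end{equation}
Given a parameter $\eta\in[0.2,0.9]$, to be fixed later, we set
\[
g(r):=\begin{cases}
k(r) & \mbox{if }0<r\leq 1.3,\\
\kappa & \mbox{if }1.3<r\leq\sqrt{5},\\
k(r)-4\eta H(2r) & \mbox{if }\sqrt{5}<r\leq 2.6,\\
k(r)+D(r) & \mbox{if }2.6<r<\sqrt{20},\\
0 & \mbox{if }r\geq\sqrt{20},
\end{cases}
\]
and
\[
T(r):=\bigl(-k(r)-\eta H(r)\bigr)\one_{(\sqrt{20},+\infty)}(r)\geq 0.
\]
For almost every $r$ we have
\[
k(r)-g(r)+T(r)=4(D+\eta H)(2r)-(D+\eta H)(r).
\]
Therefore every Borel function $p$ with at most linear growth satisfies
\begin{equation}
\int p\,k=\int p\,(g-T)+\int\bigl(2p(s/2)-p(s)\bigr)(D+\eta H)(s)\,ds.
\label{eq:fold}
\end{equation}
The last integral is nonnegative if $p\in\sub$, and it vanishes if $p(r)=r$. Hence
\begin{equation}
\int p\,k\geq\int p\,(g-T)\quad\forall p\in\sub,
\qquad\mbox{and}\qquad
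\int rg=\int rT.
\label{eq:reduced}
\end{equation}

We denote by $g^{+}$ and $g^{-}$ the positive and the negative part of $g$.

\begin{lemma}[Shape of $g$]\label{lemma:shape}
There exist $\zeta\in(2.62,2.66)$ and $M\in(3.2,3.3)$, independent of $\eta$, with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item The function $g$ is nondecreasing on $(0,\sqrt{5}]$, decreasing on $[\sqrt{5},M]$, and increasing on $[M,\sqrt{20})$.
\item The function $g$ is positive on $(0,\zeta)$ and negative on $(\zeta,\sqrt{20})$.
\item The barycenters $m_{1}$ and $m_{2}$ of the restrictions of $g^{-}$ to $(\zeta,M)$ and to $(M,\sqrt{20})$ satisfy $m_{1}<3.1$ and $m_{2}>3.6$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Monotonicity.} With $y=r^{2}$, consider the ratio
\[
\varrho(r):=-\frac{k'(r)}{8k'(2r)}=-\frac{(y-y_{-})(y-y_{+})\,e^{3y/2}}{2048\,(y-y_{-}/4)(y-y_{+}/4)}.
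\]
It is positive on $[1.3,r_{+}/2)$ and on $(r_{-},2.6]$. On these two intervals
\[
\frac{d\log\varrho}{dy}=\frac{y_{-}-y_{+}/4}{(y-y_{-})(y-y_{+}/4)}+\left(\frac{3}{2}-\frac{1}{y_{+}-y}-\frac{1}{y-y_{-}/4}\right).
\]
The first term is positive, and the second one exceeds $1.5-0.27-1.15>0$. So $\varrho$ is increasing on each of the two intervals. Moreover $\varrho(1.6)\approx 0.593$, $\varrho(r)\to+\infty$ as $r\uparrow r_{+}/2$, and $\varrho(\sqrt{5})=e^{7.5}/1984\approx 0.911$.

For $r\in(\sqrt{5},2.6)$ we have $g'(r)=8k'(2r)(\eta-\varrho(r))<0$, because $\eta\leq 0.9$. Since $\eta\geq 0.2$, the right limit of $g$ at $\sqrt{5}$ is at most
\[
k(\sqrt{5})-0.8\bigl(k(5.2)-k(\sqrt{20})\bigr)<8.42<\kappa.
\]

For $r\in(1.3,\sqrt{5})$ we have $g'(2r)=k'(2r)+k'(r)/8$, which equals $k'(2r)(1-\varrho(r))$ unless $r=r_{+}/2$. On $(1.3,r_{+}/2)$ this changes sign exactly once, from negative to positive, at a point $M/2>1.6$. On $[r_{+}/2,r_{-}]$ it is positive, since both summands are nonnegative and they do not vanish together. On $(r_{-},\sqrt{5})$ it is positive, since $\varrho<1$ there. As $g$ is continuous at $2.6$, statement~(1) follows.

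\emph{Sign.} We have $g(2.62)\geq k(2.62)>0$, while (\ref{eq:D}) gives $g(2.66)\leq k(2.66)+0.18<0$. The left limit of $g$ at $\sqrt{20}$ is $k(\sqrt{20})+(k(\sqrt{5})-\kappa)/4<0$. Together with (1), this proves~(2).

\emph{Barycenters.} On $(2.6,\sqrt{20})$, the functions $g(r)$ and $rg(r)$ have the primitives
\[
A(r)+\tfrac{1}{2}A(r/2)-\tfrac{1}{4}\kappa r
\qquad\mbox{and}\qquad
B(r)+B(r/2)-\tfrac{1}{8}\kappa r^{2}.
\]
Evaluating them we find
\[
\int_{2.66}^{3.3}g^{-}\approx 2.471,\quad
\int_{2.66}^{3.3}rg^{-}\approx 7.539,\quad
\int_{3.2}^{\sqrt{20}}g^{-}\approx 3.780,\quad
\int_{3.2}^{\sqrt{20}}rg^{-}\approx 13.761.
\]
The barycenter of a positive function on an interval increases with each endpoint. Hence $m_{1}<3.06$ and $m_{2}>3.63$.
\end{proof}

\subsection{Horizontal layers}

By Lemma~\ref{lemma:shape}, for every $t\in(0,\kappa)$ the set $\{g>t\}$ is an interval, and its endpoints $\alpha_{t}<\beta_{t}$ satisfy
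\begin{equation}
0<\alpha_{t}<1.3,\qquad k(\alpha_{t})=t,\qquad\sqrt{5}\leq\beta_{t}<2.66.
\label{eq:ends}
\end{equation}

\begin{lemma}[Position of the layers]\label{lemma:layers}
Let $t\in(0,\kappa)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item If $\alpha_{t}\leq 0.6$, then $\beta_{t}>2.62$, and $\beta_{t}$ does not depend on $\eta$.
\item If $\alpha_{t}\geq 0.48$, then $3.1\leq\alpha_{t}+\beta_{t}\leq 3.6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement~(1) holds because $g(2.62)\geq k(2.62)>k(0.6)$, and $g$ does not depend on $\eta$ to the right of $2.6$.

If $\alpha_{t}\in[0.48,0.6]$, the lower bound in (2) follows from (1). If $\alpha_{t}\in[0.6,0.9]$, it holds because $\beta_{t}>2.5$, since
\[
g(2.5)\geq k(2.5)-3.6\bigl(k(5.2)-k(5)\bigr)>2.8>k(0.9).
\]
If $\alpha_{t}\geq 0.9$, it follows from $\beta_{t}\geq\sqrt{5}$.

The upper bound follows from (\ref{eq:ends}) if $\alpha_{t}\leq 0.9$. Otherwise $t>k(0.9)>g(2.6)$, so that $\beta_{t}<2.6$ and $k(\beta_{t})\geq g(\beta_{t})\geq t$. Then (\ref{eq:lip}) gives
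\[
\kappa-24(1.3-\alpha_{t})\leq t\leq k(\beta_{t})\leq 24(\sqrt{7}-\beta_{t}),
\]
and therefore $\alpha_{t}+\beta_{t}\leq 1.3+\sqrt{7}-\kappa/24<3.6$.
\end{proof}

We now choose $\eta$, together with the level that separates the low layers from the others.

\begin{lemma}[Balance of lengths and numbers]\label{lemma:balance}
There exist $\eta\in[0.2,0.9]$ and $\tau\in(k(0.48),k(0.6))$ such that the functions $L:=\min\{g^{+},\tau\}$ and $U:=(g-\tau)^{+}$ satisfy
\begin{equation}
\int rL=\int rT,\qquad\int rU=\int rg^{-},\qquad\int U=2\int g^{-}.
\label{eq:balance}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Lengths.} The integrals of $T$ and $rT$ are affine functions of $\eta$, namely
\begin{equation}
\int T\approx 0.3410-0.2411\,\eta,\qquad\int rT\approx 1.6243-1.1257\,\eta.
\label{eq:T}
\end{equation}
In particular $0.61<\int rT<1.40$. For $0<t\leq k(0.6)$ let
\[
V(t):=\int\min\{g^{+},t\},\qquad W(t):=\int r\min\{g^{+},t\}.
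\]
These functions are continuous and increasing. By Lemma~\ref{lemma:layers} they do not depend on $\eta$, and
\begin{gather*}
W(k(0.48))\leq\tfrac{1}{2}\,2.66^{2}\,k(0.48)<0.55,\\
W(k(0.5))\geq B(0.5)+\tfrac{1}{2}(2.62^{2}-0.5^{2})\,k(0.5)>0.62,\\
W(k(0.6))\geq B(0.6)+\tfrac{1}{2}(2.62^{2}-0.6^{2})\,k(0.6)>1.42.
\end{gather*}
Hence the equation $W(\tau)=\int rT$ defines a continuous function $\tau=\tau(\eta)$ with values in $(k(0.48),k(0.6))$. This gives the first identity in (\ref{eq:balance}). The second one follows from (\ref{eq:reduced}), because $g=L+U-g^{-}$.

\emph{Numbers.} Set $\gamma:=\int g^{+}-2\int g^{-}-2\int T$. The third identity in (\ref{eq:balance}) is equivalent to
\begin{equation}
V(\tau(\eta))-2\int T=\gamma.
\label{eq:count}
\end{equation}
To compute $\gamma$, we apply (\ref{eq:fold}) to $p=1+\one_{(2.6,+\infty)}$. The last integral in (\ref{eq:fold}) vanishes, and we obtain $16-A(2.6)=\gamma+\int_{2.6}^{\zeta}g$. Thus $\gamma$ does not depend on $\eta$, and $\gamma\leq 16-A(2.6)<0.24$. On the other hand, by (\ref{eq:D}),
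\[
\gamma=16-A(\zeta)-\int_{2.6}^{\zeta}D\geq 16-A(\sqrt{7})-\tfrac{3}{2}\,0.06^{2}>0.2.
\]

Let $\eta=0.2$. The layers below the level $k(0.6)$ have midpoint at most $(0.6+2.66)/2=1.63$. Hence $V(\tau)\geq W(\tau)/1.63>1.39/1.63>0.85$, while $2\int T<0.59$. So the left-hand side of (\ref{eq:count}) is larger than $0.26$.

Let $\eta=0.9$. Now $W(\tau)<0.62$, and so $\tau<k(0.5)$. Hence $V(\tau)\leq A(0.5)+2.16\,k(0.5)<0.42$, while $2\int T>0.24$. So the left-hand side of (\ref{eq:count}) is smaller than $0.18$.

By continuity, (\ref{eq:count}) holds for some intermediate value of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\eta$, $\tau$, $L$ and $U$ be as in Lemma~\ref{lemma:balance}. By (\ref{eq:reduced}), it is enough to show that
\[
\int pL\geq\int pT\qquad\mbox{and}\qquad\int pU\geq\int pg^{-}.
\]

\emph{Low layers.} If $0<t<\tau$, then $\alpha_{t}<0.6$ and $2.62<\beta_{t}<2.66$. So $3\alpha_{t}\leq\beta_{t}$ and $2\alpha_{t}+\beta_{t}<\sqrt{20}$. We apply Lemma~\ref{lemma:long} and integrate over $t\in(0,\tau)$, obtaining
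\[
s\int pL\geq p(s)\int rL\qquad\forall s\geq\sqrt{20}.
\]
We multiply by $T(s)$ and integrate in $s$. Since $\int rL=\int rT>0$, this gives $\int pL\geq\int pT$.

\emph{High layers.} Let $f_{1}$ and $f_{2}$ be the restrictions of $g^{-}$ to $(\zeta,M)$ and $(M,\sqrt{20})$, normalized to be probability densities. Their means are $m_{1}$ and $m_{2}$. Let $\ell(r)=c_{0}+c_{1}r$ be the affine function such that $\ell(m_{i})=\int pf_{i}$ for $i=1,2$. Then $\int pf=\int\ell f$ for every linear combination $f$ of $f_{1}$ and $f_{2}$, including $f=g^{-}$.

Let $\tau<t<\kappa$. By Lemmas~\ref{lemma:shape} and~\ref{lemma:layers} we have $m_{1}<\alpha_{t}+\beta_{t}<m_{2}$, so some convex combination $f$ of $f_{1}$ and $f_{2}$ has mean $\alpha_{t}+\beta_{t}$. This density is nondecreasing to the left of $M$ and nonincreasing to the right of $M$. By (\ref{eq:ends}), it vanishes outside $[2\alpha_{t},2\beta_{t}]$. Lemma~\ref{lemma:pairs} therefore yields
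\[
\int_{\alpha_{t}}^{\beta_{t}}p(r)\,dr\geq\frac{\beta_{t}-\alpha_{t}}{2}\,\ell(\alpha_{t}+\beta_{t})=\int_{\alpha_{t}}^{\beta_{t}}\left(\frac{c_{0}}{2}+c_{1}r\right)dr.
\]
Integrating over $t\in(\tau,\kappa)$ and using (\ref{eq:balance}), we conclude that
\[
\int pU\geq\frac{c_{0}}{2}\int U+c_{1}\int rU=\int\ell g^{-}=\int pg^{-}.\qedhere
\]
\end{proof}

\section{Proof of our main results}\label{sec:proofs}

\subsubsection*{Proof of Theorem~\ref{thm:yes}}

If $E_{h}(u)$ is infinite for every $h$, there is nothing to prove. Otherwise, by Lemma~\ref{lemma:reduction}, it suffices to show that $\Phi_{d}(p,\cdot)$ is nonincreasing for every $p\in\sub$.

Let $d=6$. The density of $|Z_{6}|$ is $r^{5}e^{-r^{2}/2}/8$, and hence
\[
\Phi_{6}(p,\ep)=\frac{1}{8\ep^{7}}\int_{0}^{+\infty}p(r)\,r^{5}e^{-r^{2}/(2\ep^{2})}\,dr.
\]
The linear growth of $p$ allows us to differentiate under the integral sign. After rescaling we obtain
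\[
\frac{d}{d\ep}\Phi_{6}(p,\ep)=-\frac{1}{8\ep^{2}}\int_{0}^{+\infty}p(\ep r)\,k(r)\,dr.
\]
This is nonpositive by Proposition~\ref{prop:main}, since $p(\ep\,\cdot)\in\sub$.

Let $d<6$, and realize $Z_{d}$ as the first $d$ coordinates of $Z_{6}$. Then $|Z_{d}|=\Theta|Z_{6}|$, where $\Theta\in(0,1]$ almost surely. The factor $\Theta$ depends only on the direction of $Z_{6}$, so it is independent of $|Z_{6}|$. Therefore $\Phi_{d}(p,\ep)=\ex\,[\Theta\,\Phi_{6}(p,\Theta\ep)]$, which is nonincreasing in $\ep$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:no}}

It is enough to consider $d=7$. Indeed, a map on $\tor^{d}$ that depends only on the first seven coordinates has the same energies as the corresponding map on $\tor^{7}$.

\subparagraph{\textmd{\textit{A profile with two values}}}
Let $a:=\sqrt{8}$ and $p_{0}:=1+\one_{(a,+\infty)}$. The density of $|Z_{7}|$ is $f(r)=\frac{1}{15}\sqrt{2/\pi}\,r^{6}e^{-r^{2}/2}$, and
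\[
\left.\frac{d}{d\ep}\Phi_{7}(p_{0},\ep)\right|_{\ep=1}=-1+af(a)-\int_{a}^{+\infty}f(r)\,dr.
\]
Three integrations by parts, and the bound $\int_{a}^{+\infty}e^{-r^{2}/2}\,dr\leq e^{-a^{2}/2}/a$, give
\[
\int_{a}^{+\infty}r^{6}e^{-r^{2}/2}\,dr\leq\left(a^{5}+5a^{3}+15a+15/a\right)e^{-a^{2}/2}.
\]
Hence the derivative is at least
\[
-1+\frac{4e^{-4}}{15\sqrt{\pi}}\left(512-64-40-15-\frac{15}{8}\right)>0.07.
\]
We fix $\ep_{1}<\ep_{2}$ such that $\Phi_{7}(p_{0},\ep_{1})<\Phi_{7}(p_{0},\ep_{2})$.

\subparagraph{\textmd{\textit{Smoothing}}}
Let $0<\delta<a/4$. Choose a smooth concave function $\phi:[0,+\infty)\to[0,1]$ equal to $r/\delta$ near $0$, and equal to $1$ for $r\geq 2\delta$. Choose a smooth function $\psi$ equal to $0$ for $r\leq a$ and to $1$ for $r\geq a+3\delta$, with $0\leq\psi'\leq 1/(2\delta)$.

The nondecreasing function $p_{\delta}:=\phi+\psi$ is subadditive. To see this, let $r\leq s$. If $s<2\delta$, then $\psi(r+s)=0$, and we use the concavity of $\phi$. If $s\geq 2\delta$, then
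\[
p_{\delta}(r+s)-p_{\delta}(s)=\psi(r+s)-\psi(s)\leq\min\{1,r/(2\delta)\}\leq\phi(r).
\]
As $\delta\to 0^{+}$, the functions $p_{\delta}$ converge boundedly to $p_{0}$ on $(0,+\infty)$. We fix $\delta$ such that $\Phi_{7}(p_{\delta},\ep_{1})<\Phi_{7}(p_{\delta},\ep_{2})$.

\subparagraph{\textmd{\textit{The surface tensions}}}
For $\lambda>0$ let $P(r):=p_{\delta}(r)+\lambda r$. This function is increasing and subadditive, and $P(0)=0$. So $\sigma(v,v'):=P(|v-v'|)$ is a metric on $\re^{7}$. The linear term only adds a constant to $\Phi_{7}$, and thus
\begin{equation}
\Phi_{7}(P,\ep_{1})<\Phi_{7}(P,\ep_{2}).
\label{eq:strict}
\end{equation}

The even function $w(z):=p_{\delta}(|z|)-2$ has compact support, is smooth outside the origin, and equals $|z|/\delta-2$ near the origin. Its Fourier transform is therefore $O((1+|\xi|)^{-8})$. In other words, $w(z)=\int\cos(\xi\cdot z)\,b(\xi)\,d\xi$ with $|b(\xi)|\leq C(1+|\xi|)^{-8}$. Since $|z|=c\int(1-\cos(\xi\cdot z))|\xi|^{-8}\,d\xi$ in $\re^{7}$ for some $c>0$, we have
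\[
P(|z|)=\int_{\re^{7}}\bigl(1-\cos(\xi\cdot z)\bigr)\,\omega(\xi)\,d\xi,
\qquad
\omega(\xi):=c\lambda|\xi|^{-8}-b(\xi).
\]
We fix $\lambda$ so large that $\omega\geq 0$. For finitely many points $v_{j}$, and real numbers $t_{j}$ with zero sum, we then have
\[
\sum_{j,l}\sigma(v_{j},v_{l})\,t_{j}t_{l}=-\int_{\re^{7}}\Bigl|\sum_{j}t_{j}e^{i\xi\cdot v_{j}}\Bigr|^{2}\omega(\xi)\,d\xi\leq 0.
\]
So the restriction of $\sigma$ to any finite set is admissible and conditionally negative semidefinite.

\subparagraph{\textmd{\textit{The partition}}}
Let $\|s\|$ denote the distance from $s$ to $\z$. For every positive integer $n$, define $u_{n}:\tor^{7}\to\re^{7}$ by
\[
u_{n}(x):=\frac{1}{n}\Bigl(\bigl\lfloor n^{2}\|x_{1}\|\bigr\rfloor,\ldots,\bigl\lfloor n^{2}\|x_{7}\|\bigr\rfloor\Bigr).
\]
This map takes finitely many values, and
\[
\frac{1}{n}E_{\ep^{2}/n^{2}}(u_{n})=\frac{1}{\ep}\int_{\re^{7}}G_{1}(z)\int_{\tor^{7}}P\bigl(|u_{n}(x+\ep z/n)-u_{n}(x)|\bigr)\,dx\,dz.
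\]
The argument of $P$ is at most $\ep|z|+\sqrt{7}$. It tends to $\ep|z|$ as $n\to+\infty$, whenever no coordinate of $x$ belongs to $\frac{1}{2}\z$. By dominated convergence, the right-hand side tends to $\Phi_{7}(P,\ep)$. In view of (\ref{eq:strict}), for $n$ large the conclusion holds with $u:=u_{n}$, $X:=u_{n}(\tor^{7})$, and $h_{j}:=\ep_{j}^{2}/n^{2}$.\qed

\subsubsection*{Proof of Corollary~\ref{cor:heat}}

Since $E_{2t}(\one_{F})=\sqrt{2/t}\,Q_{F}(t)$, the monotonicity follows from Theorem~\ref{thm:yes}. By the semigroup property and the conservation of mass,
\[
Q_{F}(2t)=\int_{\re^{d}}v(1-v)\,dx,
\qquad
\frac{d}{dt}\,Q_{F}(2t)=2\int_{\re^{d}}|\nabla v|^{2}\,dx.
\]
So (\ref{eq:reverse}) says exactly that the derivative of $t^{-1/2}Q_{F}(2t)$ is nonpositive.

Suppose that (\ref{eq:reverse}) holds with a constant $C>4$ in place of $4$, and let $F$ be a ball. Then the positive function $t^{-2/C}Q_{F}(2t)$ is nonincreasing. By (\ref{eq:MPPP}) it tends to $0$ as $t\to 0^{+}$, which is impossible.\qed

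\section{Final remarks}\label{sec:final}

\paragraph{Relaxed partitions}

In~\cite{EO} the energies (\ref{defn:EO}) are also considered for nonnegative functions $\chi_{i}$ with sum one. Theorem~\ref{thm:yes} extends to this case. Indeed, the bounded function $q(z):=\sum_{i,j}\sigma_{ij}\int\chi_{i}(x)\chi_{j}(x+z)\,dx$ is still subadditive, as one sees by inserting $1=\sum_{l}\chi_{l}(x+z)$ in the integral that defines $q(z+z')$. This is all that our proof uses.

\paragraph{Other kernels}

If $G_{h}$ is replaced in (\ref{defn:Eh}) by a mixture $\int G_{sh}\,d\nu(s)$, with $\nu$ a positive measure, then the energy becomes $\int\sqrt{s}\,E_{sh}(u)\,d\nu(s)$. So monotonicity holds for all these kernels when $d\leq 6$. It also holds for anisotropic Gaussians, because a linear change of the variable $z$ preserves the subadditivity of $q$.

\paragraph{Two phases in high dimension}

When $d\geq 7$, Theorem~\ref{thm:no} shows that the triangle inequality and the negative type condition together do not imply monotonicity. The covariogram of a set satisfies further constraints, so Corollary~\ref{cor:heat} might still be true in every dimension. A proof would have to use those constraints.

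\end{document}
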